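\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newcommand\ten{\otimes}
\newcommand\hten{\hat{\otimes}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\bS{\mathbb{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\DDer{\underline{\mathrm{Der}}}
\newcommand\DDel{\underline{\mathfrak{Del}}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Art{\mathrm{Art}}
\newcommand\pro{\mathrm{pro}}
\newcommand\ctr{\mathrm{ctr}}
\newcommand\map{\mathrm{map}}
\newcommand\Rmap{\mathbf{R}\mathrm{map}}
\newcommand\mc{\mathrm{MC}}
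\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\ad{\mathrm{ad}}
\newcommand\diag{\mathrm{diag}\,}
\newcommand\bt{\bullet}
\newcommand\co{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that the contraderived deformations of an algebra over a dg (pr)operad are governed by its differential graded Lie algebra (DGLA) of derived derivations. Tensoring the maximal ideal of the base with polynomial forms gives an explicit simplicial resolution of the contraderived category. Its fibrancy follows from two closed formulae, the perturbation lemma and the gauge action, so no homotopy theory of pro-Artinian algebras is needed.
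\end{abstract}

\title[Polynomial forms resolve contraderived deformations]{Polynomial forms resolve contraderived deformations of dg algebras over dg (pr)operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In characteristic $0$, one expects the deformations of an algebraic structure to be the Maurer--Cartan elements of a DGLA of derivations. Hinich \cite{Hin3} confirmed this for connective algebras over connective dg operads, and showed that it can fail for unbounded algebras if deformations are taken in the derived category. Pridham \cite{Pri} proved that it holds with no boundedness hypothesis, and also for properads, if one uses Positselski's contraderived category \cite{Pos} instead.

The main theorem of that paper \cite[Theorem 3.19]{Pri} concerns a coloured dg (pr)operad $\cQ$ and a pro-Artinian cdga $R$ with maximal ideal $\m$. There is a (pr)operad $\cQ^{\ctr}(R)$ whose colours are those of $\cQ$ twisted by Maurer--Cartan elements with coefficients in $\m$. For a morphism $\gamma\co\bar\Omega\cC\to\cQ$ out of a cobar construction, the theorem identifies the space of lifts of $\gamma$ to $\cQ^{\ctr}(R)$ with Hinich's nerve of a convolution DGLA. We reprove it in the same generality as Theorem \ref{mainthm}, and deduce the statement about algebras \cite[Corollary 3.21]{Pri} as Corollary \ref{maincor}.

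To compute the space of lifts, we need a simplicial resolution of $\cQ^{\ctr}(R)$ over $\cQ$. We show that one is obtained by replacing $\m$ with $\Omega_n\hten\m$, where $\Omega_n$ is the algebra of polynomial forms on the $n$-simplex (Proposition \ref{resprop}). The only point of substance is that homotopy equivalences lift along the matching maps. The perturbation lemma reduces this to equivalences lying over an identity of $\cQ$. Those are gauge transformations, and any lift of a gauge transformation is another one. Maps from $\bar\Omega\cC$ into the resolution are then Maurer--Cartan elements by inspection.

For operads, \cite[Theorem 2.11]{Pri} gives a companion statement about strict algebras. We prove this too, in \S\ref{strictsn}, which is not needed for the main theorem.

\subsubsection*{Relation with other work}

The theorems and the construction $\cQ^{\ctr}$ are due to Pridham, who builds on the twisting constructions of Chuang and Lazarev \cite{CL1}. His proof resolves $R$ abstractly, in a model structure of the second kind on pro-Artinian cdgas. It shows that $\cQ^{\ctr}$ is right Quillen, using Grothendieck's pro-representability theorem and obstruction theory for a DGLA attached to each morphism of $\cQ$. It then passes to Hinich's nerve through the Quillen equivalence between pro-Artinian cdgas and DGLAs. Our proof of Theorem \ref{mainthm} uses none of these, and has no induction over small extensions. It shares with his the model structures on coloured (pr)operads and on DGLAs, the use of resolutions to compute mapping spaces, and elementary properties of cobar constructions (Lemmas \ref{coflemma} and \ref{MClemma}; compare \cite[Lemma 3.18 and Proposition 3.14]{Pri}).

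Resolutions by polynomial forms go back to \cite{BG} and \cite[\S4.8]{Hin1}, and are used for one-coloured properads in \cite{Yal}. When colours may vary, $\cQ\ten\Omega_\bt$ is in general not Reedy fibrant, as observed for dg categories in \cite{BHW}, and the known explicit resolutions of dg categories \cite{Hol} are more elaborate. Forms suffice here because we work over $\cQ$ and let the Maurer--Cartan elements vary over the simplex. The formulae in Lemma \ref{HPL} are those of the classical homological perturbation lemma; see \cite{Cra}, and \cite{CL2} for twisted objects in dg categories.

In \S\ref{strictsn} the saving is smaller. We follow the outline of \cite[\S4]{Hin3} and \cite[\S2]{Pri}, including their obstruction arguments, but an adjunction argument in the style of \cite{DK2} removes the need to lift cosimplicial frames.

\tableofcontents

\subsubsection*{Notation}

We work over a field $k$ of characteristic $0$. Complexes are unbounded and cohomologically graded, and $\HHom$ is the complex of graded maps. The word (pr)operad may be read throughout as operad, or throughout as properad. For a DGLA or dg associative algebra $L$, put $\mc(L)=\{\omega\in L^1: d\omega+\frac12[\omega,\omega]=0\}$. An invertible element $a$ of degree $0$ in a dg algebra acts on this set by the gauge action $a\star\omega=a\omega a^{-1}-(da)a^{-1}$, which is conjugation of $d+\omega$ by $a$.

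\section{Background results}

\subsection{Pro-Artinian cdgas and Hinich's nerve}\label{artsn}

Let $dg\Art_k$ be the category of augmented commutative dg algebras (cdgas) whose augmentation ideal is nilpotent and finite-dimensional. Let $dg_+\Art_k$ consist of those concentrated in degrees $\le0$. For $R=\{R(i)\}_i\in\pro(dg\Art_k)$ with augmentation ideals $\m=\{\m_i\}_i$, put
\[
 \m^\vee:=\varinjlim_i\m_i^*,\qquad \m^\vee_r:=\varinjlim_i(\m_i/\m_i^{r+1})^*.
\]
Then $\m^\vee=\bigcup_r\m^\vee_r$ is a non-counital cocommutative dg coalgebra, $\m^\vee_0=0$, and the coproduct maps $\m^\vee_r$ to $\m^\vee_{r-1}\ten\m^\vee_{r-1}$. For a complex $U$, set
\[
 U\hten\m:=\varprojlim_i(U\ten\m_i)=\HHom(\m^\vee,U).
\]
The subcomplexes $F^r=\varprojlim_i(U\ten\m_i^r)=\HHom(\m^\vee/\m^\vee_{r-1},U)$, for $r\ge1$, form a complete filtration compatible with products, with graded pieces $\HHom(\m^\vee_r/\m^\vee_{r-1},U)$. Recall that a map of complete filtered complexes is a quasi-isomorphism if it is so on graded pieces.

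Let $\Omega_n=k[t_0,\dots,t_n,dt_0,\dots,dt_n]/(\sum t_j-1,\sum dt_j)$, and write $\Omega(K)=\Hom(K,\Omega_\bt)$ for a finite simplicial set $K$. The cdga $\Omega(K)$ computes $\mathrm H^*(K,k)$, and inclusions of simplicial sets induce surjections \cite[\S\S1--2]{BG}.

\begin{definition}
Hinich's nerve \cite{Hin2} of a DGLA $L$ is the simplicial set $\mmc(L,R):=\mc((L\ten\Omega_\bt)\hten\m)$.
\end{definition}

\subsection{Model structures and simplicial resolutions}

Complexes, DGLAs and algebras over any dg operad form model categories in which weak equivalences are quasi-isomorphisms and fibrations are surjections \cite[Theorem 4.1.1]{Hin1}.

Small coloured dg (pr)operads also form a model category, by \cite[Theorem 5.2]{Sta} and \cite[Theorem 6.5.5 and Example 6.5.6]{Yau}. A morphism $p$ is a weak equivalence, or \emph{quasi-equivalence}, if it is a quasi-isomorphism on each complex of operations and the functor $\mathrm H^0p$ on underlying categories is an equivalence. It is a fibration if it is surjective on each complex of operations and $\mathrm H^0p$ is an isofibration, meaning that every isomorphism out of $p(u)$ lifts to an isomorphism out of $u$. All objects are fibrant.

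A \emph{resolution} of a fibrant object $Y$ in a model category is a simplicial object $Y_\bt$ with $Y_0=Y$, such that the degeneracies $Y\to Y_n$ are weak equivalences and the matching maps $Y_n\to M_nY_\bt$ are fibrations. Dually, every cofibrant object $P$ has a cosimplicial resolution $P^\bt$. We use three standard facts; for the first two, see \cite{DK2} and \cite[\S5.4]{Hov}.

\begin{itemize}
\item[(R1)] For fibrant $Y$, the simplicial set $\Hom(P^\bt,Y)$ is a model for the mapping space $\Rmap(P,Y)$ of the localisation at weak equivalences. The functor $\Hom(P^\bt,-)$ sends fibrations to Kan fibrations.
\item[(R2)] The maps $\Hom(P^\bt,Y)\to\diag\Hom(P^\bt,Y_\bt)\leftarrow\Hom(P,Y_\bt)$ are weak equivalences. Hence $\Hom(P,-)$ sends any map of resolutions of $Y$ which is the identity on $Y$ to a weak equivalence.
\item[(R3)] Let $T$ be a functor from cdgas to DGLAs or to complexes, given on underlying complexes by a $k$-linear dg functor. Then $T(\Omega_\bt)$ is a resolution of $T(k)$.
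\end{itemize}

For (R3), note that over a field, short exact sequences split as graded spaces and quasi-isomorphisms are homotopy equivalences. A dg functor is therefore exact and preserves quasi-isomorphisms. So $T(k)\to T(\Omega_n)$ is a quasi-isomorphism, and the matching map is the surjection $T(\Omega_n)\to T(\Omega(\partial\Delta^n))$.

\subsection{Twisting and cobar constructions}\label{cobarsn}

Let $\cE$ be a coloured dg (pr)operad, with an element $\omega_x\in\mc(\cE(x;x))$ for each colour $x$. For $e\in\cE(x_1,\dots,x_r;y_1,\dots,y_s)$, put
\[
 \ad_\omega(e):=\sum_j\omega_{y_j}\circ_je-(-1)^{\deg e}\sum_ie\circ_i\omega_{x_i}.
\]
This is a derivation, because the terms at the two ends of an internal edge cancel, and $(d+\ad_\omega)^2=0$ by the Maurer--Cartan equations. The \emph{twist} $\cE^\omega$ is $\cE$ with differential $d+\ad_\omega$. On a morphism $e\co x\to y$, this differential is $de+\omega_ye-(-1)^{\deg e}e\omega_x$.

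Let $\cC=I\oplus\bar\cC$ be a \emph{connected} dg co(pr)operad, meaning that its coradical filtration is exhaustive \cite[\S1.3]{MV}. Thus $\bar\cC$ is a union of dg $\bS$-subbimodules $0=\bar\cC_0\subset\bar\cC_1\subset\cdots$, where the reduced partial coproduct of an element of $\bar\cC_r$ has both factors in $\bar\cC_{r-1}$. The cobar construction $\bar\Omega\cC$ is the free one-coloured (pr)operad on $\bar\cC[-1]$, with differential induced by that of $\bar\cC$ and by this coproduct. For one-coloured $\cE$, there is a convolution DGLA $\HHom^\bS(\bar\cC,\cE)$ of equivariant maps, and restriction to generators gives
\[
 \Hom(\bar\Omega\cC,\cE)=\mc(\HHom^\bS(\bar\cC,\cE));
\]
see \cite[\S2.4 and Proposition 17]{MV}.

The remaining terms of the partial coproduct of $\cC$ have a factor in $I$. They make the full convolution DGLA $\HHom^\bS(\cC,\cE)$ the semidirect product $\cE(1;1)\ltimes\HHom^\bS(\bar\cC,\cE)$, with $[\omega,\phi]=\ad_\omega\circ\phi$. Its Maurer--Cartan equation has the two components $d\omega+\omega^2=0$ and $d\phi+\ad_\omega\circ\phi+\frac12[\phi,\phi]=0$, so
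\begin{equation}\label{conveq}
 \mc(\HHom^\bS(\cC,\cE))=\{(\omega,\phi):\omega\in\mc(\cE(1;1)),\ \phi\in\Hom(\bar\Omega\cC,\cE^\omega)\}.
\end{equation}

Similarly, Quillen's cobar construction $\g_R$ is the free graded Lie algebra on $\m^\vee[-1]$, with differential induced by the differential and coproduct of $\m^\vee$ (\cite[Appendix B]{Qui}, \cite[\S2.2]{Hin2}). For any DGLA $L$, restriction to generators gives
\begin{equation}\label{quilleneq}
 \Hom(\g_R,L)=\mc(L\hten\m).
\end{equation}

\begin{lemma}\label{coflemma}
The coloured dg (pr)operad $\bar\Omega\cC$ and the DGLA $\g_R$ are cofibrant.
\end{lemma}
\begin{proof}
Each is a free graded object $\cF(V)$ on a filtered complex $(V,d_1)$, with $V=\bigcup V_r$, $V_0=0$ and $(d-d_1)V_r\subset\cF(V_{r-1})$. After inserting $V_{r-1}+\ker(d_1|_{V_r})$ between $V_{r-1}$ and $V_r$ and renumbering, we have $dV_r\subset\cF(V_{r-1})$.

Take a trivial fibration $p\co Y\to Z$ and a morphism $q\co\cF(V)\to Z$. In the (pr)operadic case $\mathrm H^0p$ is an equivalence and an isofibration, so $p$ is surjective on colours; we lift the colour and restrict to it. Since $p$ is a surjective quasi-isomorphism, the map $(d,p)\co Y\to\{(y,z):dy=0,\ py=dz\}$ is surjective. It has a graded section $\sigma$, which we may take to be equivariant in characteristic $0$. A lift $s$ of $q$ on $\cF(V_{r-1})$ then extends to $\cF(V_r)$, by putting $s(v)=\sigma(s(dv),q(v))$ on an equivariant complement of $V_{r-1}$ in $V_r$.
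\end{proof}

\section{Contraderived deformations of morphisms of coloured dg (pr)operads}

Fix a small coloured dg (pr)operad $\cQ$ and $R\in\pro(dg\Art_k)$.

\subsection{The contraderived construction with coefficients}

\begin{definition}
For a cdga $B$, define a coloured dg (pr)operad $\cQ_B$ over $\cQ$ as follows. Its colours are the pairs $(x,\omega)$, with $x$ a colour of $\cQ$ and $\omega\in\mc((\cQ(x;x)\ten B)\hten\m)$. The operations between lists of colours lying over $\underline x$ and $\underline y$ are
\[
 \cQ(\underline x;\underline y)\ \oplus\ (\cQ(\underline x;\underline y)\ten B)\hten\m
 \ =\ \varprojlim_i\,\cQ(\underline x;\underline y)\ten\bigl(k\oplus(B\ten\m_i)\bigr),
\]
with composition extended linearly from $\cQ$, and with differential twisted by the elements $\omega$.
\end{definition}

The zero cdga gives $\cQ$ itself, and $\cQ^{\ctr}(R):=\cQ_k$ is the construction of \cite[Definition 3.7]{Pri}. We keep $d$ for the untwisted differential and write $\partial$ for the twisted one.

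By \S\ref{artsn}, each complex of operations of $\cQ_B$ has a complete filtration with graded pieces
\begin{equation}\label{greq}
 \cQ(\underline x;\underline y)\quad\text{and}\quad
 \HHom(\m^\vee_r/\m^\vee_{r-1},\,\cQ(\underline x;\underline y)\ten B),\quad r\ge1.
\end{equation}
The twist raises the filtration, so it does not affect these complexes. Completeness also shows that an element of degree $0$ lying over an identity of $\cQ$ is invertible, by the geometric series.

\begin{lemma}\label{HPL}
Let $g\co y\to x$ be a homotopy equivalence in $\cQ$, and $(x,\omega)$ a colour of $\cQ_B$. Then $g$ lifts to a homotopy equivalence $g'\co(y,\mu)\to(x,\omega)$ in $\cQ_B$, for some $\mu$.
\end{lemma}
\begin{proof}
Choose a homotopy inverse $f$ of $g$, and $h$ with $dh=1-gf$. Put
\[
 \tau:=(1+\omega h)^{-1}\omega,\qquad \mu:=f\tau g,\qquad g':=g-h\tau g.
\]
Differentiating the equation $(1+\omega h)\tau=\omega$ and using $d\omega=-\omega^2$ gives
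\[
 (1+\omega h)\,d\tau=-\omega^2+\omega^2h\tau+\omega(1-gf)\tau=-\omega gf\tau,
\]
so $d\tau=-\tau gf\tau$. Hence $d\mu=-\mu^2$, and $(y,\mu)$ is a colour. Moreover $\omega g'=\tau g$, so
\[
 dg'=-(1-gf)\tau g-h\tau gf\tau g=-\omega g'+g'\mu,
\]
which says that $\partial g'=0$.

For any colour $z$, composition with $g'$ is a filtered map $\cQ_B(z;(y,\mu))\to\cQ_B(z;(x,\omega))$. On the graded pieces \eqref{greq} it is composition with $g$, so it is a quasi-isomorphism. By Yoneda's lemma, $g'$ is invertible in $\mathrm H^0\cQ_B$.
\end{proof}

\subsection{Polynomial forms give a resolution}

\begin{lemma}\label{fiblemma}
A surjection $B\to B'$ of cdgas induces a fibration $p\co\cQ_B\to\cQ_{B'}$.
\end{lemma}
\begin{proof}
The functor $-\hten\m$ is exact, so $p$ is surjective on operations.

Take a colour $u=(x,\omega)$ of $\cQ_B$ and a homotopy equivalence $\phi\co p(u)\to(y,\nu)$, with image $f\co x\to y$ in $\cQ$. Choose a homotopy inverse $g$ of $f$, and $l\in\cQ(y;y)$ with $dl=1-fg$. Lemma \ref{HPL} gives a homotopy equivalence $g'\co(y,\mu)\to u$ over $g$. Regarding $l$ as a morphism from $(y,p\mu)$ to $(y,\nu)$, put
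\[
 a:=\phi\circ p(g')+\partial l\ \co\ (y,p\mu)\to(y,\nu).
\]
This lies over the identity of $y$, so it is invertible, and the equation $\partial a=0$ says that $\nu=a\star p\mu$.

Let $\tilde a$ be any lift of $a$ of degree $0$. It too is invertible, so $(y,\tilde a\star\mu)$ is a colour of $\cQ_B$ lifting $(y,\nu)$, and $\tilde a\co(y,\mu)\to(y,\tilde a\star\mu)$ is a closed isomorphism. Then $[\tilde a][g']^{-1}$ is an isomorphism out of $u$ in $\mathrm H^0\cQ_B$ which lifts $[\phi]$.
\end{proof}

\begin{proposition}\label{resprop}
In the model category of coloured dg (pr)operads over $\cQ$, the object $\cQ^{\ctr}(R)$ is fibrant and $\cQ_{\Omega_\bt}$ is a resolution of it.
\end{proposition}
\begin{proof}
Limits of coloured (pr)operads are computed on colours and on operations. Since $(U\ten-)\hten\m$ is exact and $\mc$ preserves limits, the functor $B\mapsto\cQ_B$ to (pr)operads over $\cQ$ preserves finite limits. The matching maps are therefore $\cQ_{\Omega_n}\to\cQ_{\Omega(\partial\Delta^n)}$, and these are fibrations by Lemma \ref{fiblemma}. The case $n=0$ is the map $\cQ^{\ctr}(R)\to\cQ$.

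Evaluation at a vertex gives a retraction $\cQ_{\Omega_n}\to\cQ_k$ of the degeneracy map. Being a retraction, it is surjective on colours. It is a quasi-isomorphism on the graded pieces \eqref{greq}, and hence on operations. So it is a quasi-equivalence, and therefore so is the degeneracy map.
\end{proof}

\subsection{The convolution DGLA governs the mapping space}

Take a connected dg co(pr)operad $\cC$ and a morphism $\gamma\co\bar\Omega\cC\to\cQ$. Let $x$ be the image of the unique colour, and $\cQ|_x$ the full sub(pr)operad on $x$. For a cdga $B$, define the DGLA
\[
 L_B:=\bigl(\HHom^\bS(\cC,\cQ|_x\ten B),\ d+[\gamma,-]\bigr).
\]
The DGLA of derived derivations of $\gamma$ is $\DDer_{\bar\Omega\cC}(\gamma):=L_k$. We write $\Hom_\cQ$ for morphisms over $\cQ$.

\begin{lemma}\label{MClemma}
We have $\Hom_\cQ(\bar\Omega\cC,\cQ_B)\cong\mc(L_B\hten\m)$, naturally in $B$ and $R$.
\end{lemma}
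\begin{proof}
Put $\cE=\cQ|_x\oplus(\cQ|_x\ten B)\hten\m$, with its untwisted differential. A lift of $\gamma$ consists of a colour $(x,\omega)$ of $\cQ_B$ and a morphism $\bar\Omega\cC\to\cE^\omega$ reducing to $\gamma$. By \eqref{conveq}, this is a Maurer--Cartan element of
\[
 \HHom^\bS(\cC,\cE)=\HHom^\bS(\cC,\cQ|_x)\ \oplus\ \HHom^\bS(\cC,\cQ|_x\ten B)\hten\m
\]
with first component $\gamma$. Subtracting $\gamma$ gives the bijection.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\cQ$ be a small coloured dg (pr)operad, $\cC$ a connected dg co(pr)operad, and $\gamma\co\bar\Omega\cC\to\cQ$ a morphism. There is a zigzag of weak equivalences
\[
 \Rmap(\bar\Omega\cC,\cQ^{\ctr}(R))\times^h_{\Rmap(\bar\Omega\cC,\cQ)}\{\gamma\}\ \simeq\ \mmc(\DDer_{\bar\Omega\cC}(\gamma),R),
\]
natural in $R\in\pro(dg\Art_k)$. Here $\Rmap$ refers to coloured dg (pr)operads localised at quasi-equivalences.
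\end{theorem}
\begin{proof}
By Lemma \ref{coflemma}, $P:=\bar\Omega\cC$ has a cosimplicial resolution $P^\bt$, which we place over $\cQ$ by means of $\gamma$. By (R1) and Proposition \ref{resprop}, the map $\Hom(P^\bt,\cQ^{\ctr}(R))\to\Hom(P^\bt,\cQ)$ is a Kan fibration, so the left-hand side is its fibre $\Hom_\cQ(P^\bt,\cQ^{\ctr}(R))$ over $\gamma$. Consider the maps
\begin{align*}
 \Hom_\cQ(P^\bt,\cQ^{\ctr}(R))&\longrightarrow\diag\Hom_\cQ(P^\bt,\cQ_{\Omega_\bt})\\
 &\longleftarrow\Hom_\cQ(P,\cQ_{\Omega_\bt})\cong\mc(L_{\Omega_\bt}\hten\m)\\
 &\longleftarrow\mc((L_k\ten\Omega_\bt)\hten\m)=\mmc(L_k,R),
\end{align*}
where the isomorphism is Lemma \ref{MClemma}. All are natural in $R$.

The first two arrows are weak equivalences by (R2) and Proposition \ref{resprop}. By \eqref{quilleneq}, the third is obtained by applying $\Hom(\g_R,-)$ to the canonical map $L_k\ten\Omega_\bt\to L_{\Omega_\bt}$. This is a map of resolutions of the DGLA $L_k$ by (R3), and $\g_R$ is cofibrant by Lemma \ref{coflemma}. So the third arrow is also a weak equivalence by (R2).
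\end{proof}

\subsection{Application to contraderived categories}

Fix an infinite cardinal $\kappa$. For Artinian $R$, let $\cD^{\ctr}(R)$ be the coloured dg (pr)operad of dg $R$-modules which are free of rank $<\kappa$ as graded modules, with operations $\HHom_R(M_1\ten_R\cdots\ten_RM_r,\,N_1\ten_R\cdots\ten_RN_s)$. Let $\cD(R)$ be the full sub(pr)operad on the modules which are cofibrant in the projective model structure. For pro-Artinian $R$, let $\cD^{\ctr}(R)$ be the $2$-limit of the $\cD^{\ctr}(R(i))$ under base change. In either case, the graded module underlying a colour $M=\{M(i)\}_i$ is isomorphic to $\{V\ten R(i)\}_i$, where $V=M\ten_Rk$.\footnote{The systems $\{\m_i^rM(i)/\m_i^{r+1}M(i)\}_i$ have the form $\{\HHom(W_i,V)\}_i$ for a filtered direct system $W_i$, so their $\varprojlim^1$ vanish. Hence $\varprojlim_iM(i)\to V$ is surjective, and any graded section gives such an isomorphism.}

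\begin{definition}
For a dg (pr)operad $\cP$ and a $\cP$-algebra $\gamma\co\cP\to\cD(k)$, the space $\Def^{\ctr}(\gamma,R)$ of contraderived deformations is the homotopy fibre over $\gamma$ of
\[
 \Rmap(\cP,\cD^{\ctr}(R))\to\Rmap(\cP,\cD(k)).
\]
For Artinian $R$, using $\cD(R)$ instead defines the space $\Def(\gamma,R)$ of derived deformations.
\end{definition}

\begin{corollary}\label{maincor}
A quasi-isomorphism $\bar\Omega\cC\to\cP$ with $\cC$ connected determines an equivalence
\[
 \Def^{\ctr}(\gamma,R)\simeq\mmc(\DDer_{\bar\Omega\cC}(\gamma),R),
\]
natural in $R\in\pro(dg\Art_k)$. If $R\in dg_+\Art_k$ and the complex $A$ underlying $\gamma$ has $\mathrm H^nA=0$ for $n\gg0$, then $\Def(\gamma,R)\to\Def^{\ctr}(\gamma,R)$ is an equivalence.
\end{corollary}
\begin{proof}
We may replace $\cP$ by $P=\bar\Omega\cC$. Take $\cQ=\cD(k)$. The differentials on $\{V\ten R(i)\}_i$ lifting that of $V$ are exactly the operators $d+\omega$ for colours $(V,\omega)$ of $\cQ^{\ctr}(R)$. The differential they induce on $\HHom_R$ between tensor products is $d+\ad_\omega$. So $(V,\omega)\mapsto\{(V\ten R(i),d+\omega)\}_i$ is an equivalence $\cQ^{\ctr}(R)\to\cD^{\ctr}(R)$ compatible with base change, and Theorem \ref{mainthm} gives the first statement.

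Under the additional hypotheses, let $M$ be a colour of $\cD^{\ctr}(R)$ with $M\ten_Rk$ quasi-isomorphic to $A$, and hence homotopy equivalent to $H:=\mathrm H^*A$. By Lemma \ref{HPL}, $M$ is homotopy equivalent to a module $(H\ten R,d+\mu)$. For degree reasons, its differential maps $H^n$ into $H^{>n}\ten R$. As $H$ is bounded above, this module is semi-free, so $\HHom_R(M,-)$ preserves quasi-isomorphisms. That functor also preserves surjections, since $M$ is free as a graded module. Thus $M$ is cofibrant.

Now let $K$ be the connected component of $\gamma$ in $\Hom(P^\bt,\cD(k))$. All colours of $P^n$ are homotopy equivalent, so the simplices of $K$ involve only complexes quasi-isomorphic to $A$. The preimages of $K$ in $\Hom(P^\bt,\cD(R))$ and in $\Hom(P^\bt,\cD^{\ctr}(R))$ are therefore equal, so the homotopy fibres over $\gamma$ agree.
\end{proof}

\section{Contraderived deformations of strict algebras over dg operads}\label{strictsn}

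Fix a dg operad $\cP$, a cofibrant $\cP$-algebra $A$, and $R\in dg\Art_k$. Let $\Alg(R)$ be the category of $\cP\ten R$-algebras which are free as graded $R$-modules. Write $\bar X=X/\m X$, and let $\cW$ be the class of morphisms $f$ for which $\bar f$ is a quasi-isomorphism. Let $L=\DDer(A,A)$ be the DGLA of $\cP$-algebra derivations. Each $\omega\in\mc(L\ten\m)$ gives an object $A_\omega=(A\ten R,d+\omega)$ of $\Alg(R)$.

\begin{definition}
The simplicial category of contraderived deformations of $A$, or of any algebra with cofibrant replacement $A$, is the homotopy fibre over $A$ of the functor $\Alg(R)[\cW^{-1}]\to\Alg(k)[\cW^{-1}]$ of simplicial localisations.

The simplicial Deligne groupoid $\DDel(L,R)$ has objects $\mc(L\ten\m)$. Its morphisms $\omega\to\omega'$ in level $n$ are the elements $g\in\exp((L\ten\Omega_n\ten\m)^0)$ with $g\star\omega=\omega'$.
\end{definition}

Cofibrancy of $A$ has two consequences. First, $A$ is a retract of a free graded algebra, so graded morphisms out of $A$ lift along surjections. Second, if $J$ is an acyclic $A$-module, then sections of $A\oplus J\to A$ lift along the trivial fibration $A\oplus\mathrm{cone}(\mathrm{id}_J)[-1]\to A\oplus J$. Applied to the shifts of $J$, this says that $\DDer(A,J)$ is acyclic. Hence $\DDer(A,-)$ preserves quasi-isomorphisms.

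\begin{lemma}\label{liftlemma}\leavevmode
\begin{enumerate}
\item If $p\co X\to Y$ is a surjection in $\cW$, then
\[
 \Hom(A_\omega,X)\to\Hom(A_\omega,Y)\times_{\Hom(A,\bar Y)}\Hom(A,\bar X)
\]
is surjective, and hence so is $\Hom(A_\omega,X)\to\Hom(A_\omega,Y)$.
\item For $X\in\Alg(R)$, every quasi-isomorphism $f_0\co A\to\bar X$ lifts to a morphism $A_\omega\to X$, for some $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I_r=\m^r/\m^{r+1}$ for $r\ge1$.

(1) The kernel $K$ of $p$ is free as a graded module, $\bar K$ is acyclic, and $Y\times_{\bar Y}\bar X=X/\m K$. It suffices to lift a morphism $A_\omega\to X/\m^rK$ to $X/\m^{r+1}K$. Choose a graded lift $f$. Its commutator with the differentials is a cocycle in the acyclic complex $\DDer(A,\bar K\ten I_r)$, so it equals $db$ for some $b$. Then $f-b$ is the required lift.

(2) Start with $\omega=0$ and any graded lift $f\co A\ten R\to X$ of $f_0$. Put $\delta=d+\omega$, $c=\delta^2$ and $e=d_Xf-f\delta$, so that $[\delta,c]=0$ and $d_Xe+e\delta=-fc$. Suppose that $c$ and $e$ vanish modulo $\m^r$. Modulo $\m^{r+1}$, they are elements of $\DDer(A,A\ten I_r)$ and $\DDer(A,\bar X\ten I_r)$ with $dc=0$ and $de=-f_0c$. Since $f_0$ induces a quasi-isomorphism between these complexes, we can write $c=da$ and $e=db-f_0a$. Replacing $\omega$ and $f$ by graded lifts of $\omega-a$ and $f-b$ makes $c$ and $e$ vanish modulo $\m^{r+1}$. The process ends because $\m$ is nilpotent.
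\end{proof}

\begin{theorem}\label{strictthm}
The assignment $\omega\mapsto A_\omega$ induces an equivalence from $\DDel(L,R)$ to the simplicial category of contraderived deformations of $A$ over $R$.
\end{theorem}
\begin{proof}
Let $\Alg(R)_\bt$ be the simplicial enrichment with $\map(X,Y)_n=\Hom(X,Y\ten\Omega_n)$. The functor $\Alg(R)\to\Alg(R)_n$ is the identity on objects and has right adjoint $-\ten\Omega_n$. The unit lies in $\cW$ and the counit is a retraction of it, so the adjunction becomes an equivalence on inverting $\cW$. Localisations of simplicial categories are formed levelwise \cite{DK1}, so $\Alg(R)[\cW^{-1}]\simeq\Alg(R)_\bt[\cW^{-1}]$.

Next we show that $\map(A_\omega,-)$ sends $\cW$ to weak equivalences. It sends a surjection $X\to Y$ in $\cW$ to a trivial Kan fibration, by Lemma \ref{liftlemma}(1) applied to
\[
 X\ten\Omega_n\to(Y\ten\Omega_n)\times_{Y\ten\Omega(\partial\Delta^n)}(X\ten\Omega(\partial\Delta^n)).
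\]
A general map $X\to Y$ in $\cW$ factors through $X\times_Y(Y\ten\Omega_1)$, as a section of one such surjection followed by another. This proves the claim. By Yoneda's lemma, localising $\Alg(R)_\bt$ therefore does not change the mapping spaces out of $A_\omega$. Taking $R=k$ gives the same for $A$.

Let $\cG$ be the simplicial groupoid of the objects $A_\omega$ and the morphisms in $\Alg(R)_\bt$ which reduce to $\mathrm{id}_A$. Lemma \ref{liftlemma}(1), applied to $X\ten\Omega_n\to X\ten\Omega(\Lambda^n_j)$, shows that $\map(A_\omega,X)\to\map(A,\bar X)$ is a Kan fibration. Its fibres are thus homotopy fibres, so $\cG$ maps fully faithfully to the category of contraderived deformations. An object of that category is an algebra $X$ with an equivalence from $A$ to $\bar X$ in the localisation. By the previous paragraph, the equivalence is represented by a quasi-isomorphism $A\to\bar X$, so Lemma \ref{liftlemma}(2) gives essential surjectivity.

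Finally, exponentiating derivations gives a functor $\DDel(L,R)\to\cG$. It is an isomorphism in level $0$, so it suffices to compare the automorphism groups of each $\omega$. Put $N_B=(\DDer(A,A\ten B)\ten\m,\ d+[\omega,-])$. The logarithm identifies the map of automorphism groups with the map $\mathrm Z^0(N_k\ten\Omega_\bt)\to\mathrm Z^0(N_{\Omega_\bt})$ on cocycles. Since $\mathrm Z^0=\Hom(k,-)$ on complexes, this is a weak equivalence by (R2) and (R3).
\end{proof}

\end{document}
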